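# Quantum control of the tin-vacancy spin qubit at terahertz detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tin-vacancy center (SnV) in diamond has cycling optical transitions, but the same selection rules make optical spin gates prone to photon scattering. Measured all-optical π/2 fidelities are about 92%, and optimized proposals reach 99.94% at 8 T. Here we show theoretically how to pass 99.99% at 0.25 T. We first prove that linearly polarized light on the lowest optical line cannot give a π/2 error below $3\times10^{-3}$ at the reported operating point, whatever its power or pulse shape. We then show that two circularly polarized tones, detuned 12 THz to the red, escape this floor. In the standard eight-level model, with spontaneous emission, leakage and nuclear-bath dephasing, they give a π/2 gate in 4.4 ns with a proven error below $3.6\times10^{-5}$. Any single-qubit gate takes at most 8.6 ns, with error below $10^{-4}$. For the $^{117}$SnV clock qubit the bound for any gate is $2.1\times10^{-5}$.

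## I. INTRODUCTION

A quantum network node needs a spin that can be read out on a cycling optical transition and rotated with small error. Optical rotations are attractive because they address one emitter at a time and need no microwave line near the device. Their accuracy is limited by the photons that the emitter scatters during the gate.

The SnV offers transform-limited photons and a long spin lifetime above 1 K [1]. Debroux *et al.* achieved all-optical multi-axis control of its spin, with a Rabi frequency of 3.6 MHz and a π/2 fidelity of 92(4)% [2]. Microwave gates have since reached about 99.5%, both on the electron spin [3,4] and on the zero-field $^{117}$SnV clock qubit [5,6]. For optical gates, Takou and Economou predicted about 99.7% [7]. The best prediction we know of is the numerical optimization of Pieplow *et al.* [8]. They find π/2 fidelities of 99.53% at 0.3 T and 99.94% at 8 T, limited mainly by phonon relaxation in the excited state.

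In this work we derive a lower bound on the error of linearly polarized control, and an upper bound, 80 times smaller, for a far-detuned circularly polarized drive. The drive is adapted from quantum dots [9,10]. The closest precedent is the Faraday-geometry experiment of Koong *et al.* [11], analyzed further in Ref. [12]. Interference between Raman paths is familiar from trapped ions [13], and suppression of phonon emission by red detuning is known for quantum dots [14]. Our contributions are the two bounds and the SnV operating regime that they identify. All results are analytical, and we report no experiment or simulation.

## II. OPTICAL ACCESS TO THE SPIN FAR FROM RESONANCE

We use the standard model [2,15] with $\hbar=1$. The ground and excited manifolds, $j=g,e$, each have four levels, with Hamiltonian

$$
\tfrac12\lambda_j\,\tau_z\sigma_z+c_j\tau_x+\tfrac12\gamma_e\,\mathbf B\cdot\boldsymbol\sigma . \tag{1}
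$$

Here $\boldsymbol\tau$ acts on the orbitals $|\pm\rangle$, $\boldsymbol\sigma$ acts on the spin, and $z$ is the defect axis. The optical dipole is $\mathbf p=(\tau_x,\tau_y,2)$, and every excited level decays radiatively at rate $\Gamma$. Following Ref. [2], we take $\lambda_g/2\pi=850$ GHz, $\lambda_e/2\pi=3$ THz, $c_g/2\pi=65$ GHz and $\Gamma/2\pi=35$ MHz. We set $c_e=0$, which pins the excited spin to $z$.

An off-axis field tilts the ground spin axis from $z$ by an angle $\chi$, which gives the branching ratio $\eta=\cot^2(\chi/2)$ (SI I). The measured $\eta=80$ corresponds to $\sin\chi=0.22$. The qubit states $|1\rangle,|2\rangle$ have splitting $\omega_q$ and Pauli operators $X,Z$.

The *polar angle* $\theta\in[0,\pi]$ of a gate $V$ is defined by $|\langle2|V|1\rangle|=\sin(\theta/2)$. The *gate error* $\epsilon$ is one minus the fidelity averaged over pure inputs, with leakage counted as error.

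A three-level estimate suggests that more power and more detuning always reduce $\epsilon$. For linear polarization this fails once both excited spin levels are kept.

**Result 1 (SI II).** *Let light of fixed linear polarization and arbitrary complex envelope couple the lower ground doublet to the lower excited doublet, whose splitting is $\omega_e$. Neglect driving of the upper branches. Then every gate with $\theta=\pi/2$ obeys*

$$
9\left(1+\frac{\omega_e\sin\chi}{2\Gamma}\right)\epsilon+\sqrt{3\epsilon/2}\;\ge\;\frac12 . \tag{2}
$$

The splittings in Ref. [2] give $\omega_e/2\pi\lesssim4.6$ GHz, and hence $\epsilon>3\times10^{-3}$.

Circular light propagating along $z$ behaves differently. Its normalized coupling, $D=|e,+\rangle\langle g,-|$, selects one orbital, and spin-orbit coupling ties that orbital to one spin state. The light shift therefore stays spin dependent at any detuning.

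We drive with two tones separated by $\omega$. In the frame of their mean frequency, and in the optical rotating-wave approximation,

$$
H(t)=H_q\oplus H_u\oplus H_e+f(t)(D+D^\dagger),\qquad f(t)=v\sin(\omega t/2). \tag{3}
$$

The three blocks are the qubit, $H_q=\omega_qZ/2$, the upper ground branch, $H_u\ge G$, and the excited manifold, $H_e\ge\Delta$. Thus $\Delta$ is the red detuning from the lowest optical line.

Let $D_q$ and $D_u$ be the restrictions of $D$ to the two ground branches. We define $m$, $\chi$ and an effective detuning $\Delta_*$ exactly by

$$
D_q^\dagger H_e^{-1}D_q=m_0+\frac m2(Z\cos\chi+X\sin\chi),\qquad
\frac{m}{\Delta_*}=\operatorname{tr}\big(D_q^\dagger H_e^{-2}D_q\big). \tag{4}
$$

To leading order $\chi$ is the tilt introduced above. For $\Delta/2\pi=12$ THz, a wavelength of 635 nm, we find $\Delta_*/2\pi\ge14.6$ THz (SI I).

## III. MULTI-AXIS CONTROL WITH BOUNDED ERROR

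The mean differential light shift is $h=mv^2/2$. It lowers the spin resonance, and its beat note drives Rabi oscillations. We therefore set

$$
\omega=\omega_q-h\cos\chi,\qquad x=\frac{h\cos\chi}{\omega},\qquad
\Omega=h\sin\chi\,(1+x)\frac{J_1(x)}{x}, \tag{5}
$$

where $J_1$ is a Bessel function and $\Omega$ is the period-averaged Rabi frequency.

A *burst* lasts $T=2\pi n/\omega$ with integer $n$, so it starts and ends at zeros of $f$. Its amplitude sets the rotation angle, and its start time sets the rotation axis.

As in Ref. [2], the nuclear bath adds a static random shift $\xi$ to $\omega_q$, and we set $\langle\xi^2\rangle=2/T_2^{*2}$. We assume $|\xi|\le\omega_q/100$, a cutoff beyond 200 standard deviations in our examples.

The corrections to this picture are controlled by

$$
\begin{gathered}
a=\frac v\Delta,\qquad \mu=\frac{v^2}{\Delta G},\qquad
\delta=2.5\frac{\omega_q}{\Delta}+1.6(\mu+a^2),\\
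\zeta=2.2\frac{h^2\sin^2\chi}{\omega}+\frac{\delta v^2}{\Delta},\qquad
\ell=\frac{2a\omega_q}{\Delta}+\frac{8\mu\omega_q}{G}+10^{-24}\omega_qT .
\end{gathered} \tag{6}
$$

Here $\zeta$ bounds the correction to the Rabi frequency, and $2\ell$ bounds the leakage amplitude of a burst.

**Result 2 (SI III–V).** *Suppose that*

$$
100\,\omega_q\le G\le\Delta\le100\,G,\quad \mu\le\tfrac1{200},\quad 0\le x\le\tfrac14,\quad
\zeta\le\tfrac\Omega2,\quad \Omega T\le\pi,\quad \ell\le10^{-3}.
$$

*Then every gate with $\theta\le N[(\Omega-\zeta)T-9\ell]$ can be made from free precession and $N$ identical bursts of amplitude at most $v$. It takes at most $T_g=NT+2\pi(N+1)/\omega_q$. Its error under Eq. (3), with spontaneous emission and the shift $\xi$, satisfies*

$$
\epsilon\le\left(\sqrt{\frac{N\Gamma hT}{2\Delta_*}}+b\sqrt{\Gamma T_g}\right)^{2}
+\left(\frac{T_g}{T_2^*}+\sqrt2\,b\right)^{2},\qquad b=a\delta+2.01N\ell . \tag{7}
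$$

Equation (7) holds to all orders in the drive, and it counts every scattered photon as a complete failure.

Table I evaluates the bound. The electron-spin column uses the splitting, branching ratio and $T_2^*$ of Ref. [2]. In Eq. (1), this splitting and tilt correspond to about 0.25 T at 56° to the axis. One burst gives any gate with $\theta\le\pi/2$, and two bursts give any gate.

**Table I.** Operating points at $\Delta/2\pi=12$ THz with $n=13$. Frequencies are divided by $2\pi$. Both columns satisfy all hypotheses of Result 2.

| | Electron spin | $^{117}$SnV clock qubit (Sec. V) |
|---|---|---|
| $\omega_q$; $\sin\chi$ | 4 GHz; 0.22 | 600 MHz; 1 |
| $G$; $T_2^*$ | 850 GHz; 1.3 µs | 1250 GHz; 26 µs |
| $1/m$; $\Delta_*$ | 15.3 THz; 14.6 THz | 24 THz; 8.6 THz |
| $h$; $x$ | 683.4 MHz; 0.2 | 30 MHz; 0 |
| $v$; $\mu$ | 144.6 GHz; $2.05\times10^{-3}$ | 38 GHz; $9.6\times10^{-5}$ |
| $\delta$; $\ell$ | $4.35\times10^{-3}$; $8.6\times10^{-5}$ | $3.0\times10^{-4}$; $6.9\times10^{-7}$ |
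| $\Omega$; $\zeta$ | 89.8 MHz; 22.5 MHz | 15 MHz; 3.34 MHz |
| $T$; $(\Omega-\zeta)T$ | 3.90 ns; 1.64 rad | 21.67 ns; 1.58 rad |
| Estimated mean power | 0.63 W | 43 mW |
| **π/2 gate:** $T_g$; bound on $\epsilon$ | 4.40 ns; $3.6\times10^{-5}$ | 25.0 ns; $9.3\times10^{-6}$ |
| **Any gate:** $T_g$; bound on $\epsilon$ | 8.55 ns; $9.9\times10^{-5}$ | 48.4 ns; $2.1\times10^{-5}$ |

The electron Rabi frequency is 25 times that of Ref. [2], at the same cyclicity. The π/2 bound lies more than 80 times below the floor of Result 1.

Reference [8] quotes entanglement fidelities, whose errors exceed $\epsilon$ by at most a factor 3/2. After this conversion, our π/2 bound is at least 80 times below its 0.3 T value and ten times below its 8 T value. The gates of Refs. [7,8] are faster than ours, and their phonon model differs from the one used in Sec. IV.

Little remains to be gained from pulse shaping. At second order in the field, the polar angle changes no faster than $\sin\chi$ times the instantaneous differential light shift. Any intensity waveform with this detuning and polarization therefore scatters with probability at least $\Gamma\theta/(2\Delta_*\sin\chi)$. At $x=0.2$ the two-tone drive is within a factor 1.7 of this value.

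## IV. ASSESSING PHONONS AND TECHNICAL LIMITS

Circular light couples mainly to the upper excited branch, which emits phonons quickly when it is really populated. Here its population is virtual. Because the laser lies below every optical line, the dressed qubit states remain the two lowest eigenstates of $H(t)$, with a gap of at least 846 GHz above them. Leaving the qubit then requires the *absorption* of a phonon. A golden-rule estimate at 1.7 K gives a total phonon error of about $10^{-6}$ per electron-spin gate (SI VI). This estimate is perturbative and is separate from Eq. (7).

The main cost of the scheme is optical power. With the saturation power measured in Ref. [2], an electron-spin burst carries about 2.5 nJ (SI I), compared with about 0.1 pJ for the π/2 pulse in that experiment. The numbers also assume illumination along the defect axis, as is possible in a (111) sample.

Three effects are not included in Table I.

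- **Charge conversion.** The excited SnV can change its charge state at a rate linear in optical power [16]. If the peak rate is $\Gamma_{\rm ion}$, Eq. (7) holds with $\Gamma$ replaced by $\Gamma+\Gamma_{\rm ion}$. The scattering term doubles at about $0.17\ {\rm s^{-1}\,nW^{-1}}$ for the electron spin and $2.5\ {\rm s^{-1}\,nW^{-1}}$ for the clock qubit. We know of no measurement at 635 nm, and this process could dominate in practice.
- **Power drift.** A fractional drift of $2.5\times10^{-4}$ shifts the electron resonance as much as the nuclear bath does.
- **Vibronic levels and heating.** Result 2 allows any finite number of additional levels above $G$ and $\Delta$, but they would change $m$ and $\Delta_*$. We have not evaluated this change or the heating of the sample.

## V. EXTENDING CONTROL TO THE TIN NUCLEAR SPIN

Consider $^{117}$SnV at zero field, with an axial hyperfine coupling $A_\parallel S_zI_z+A_\perp(S_xI_x+S_yI_y)$ in each manifold. The Hamiltonian, the drive and the decay all conserve $S_z+I_z$. On the electron-nuclear pair $|{\uparrow\Downarrow}\rangle,|{\downarrow\Uparrow}\rangle$, the hyperfine term equals $-A_\parallel/4+A_\perp\sigma_x/2$.

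This sector is therefore the eight-level model in a purely transverse field. Its lowest doublet is the clock qubit of Refs. [5,6], and Result 2 applies with $\chi=\pi/2$. Corrections to $\chi$ are of order $A_\perp/G$ and can be removed with a small axial field.

Table I uses $2c_g/2\pi=930$ GHz, with a splitting and $T_2^*$ close to those of Ref. [5]. Any clock-qubit gate then takes less than 49 ns, with error below $2.1\times10^{-5}$. For comparison, the radio-frequency π pulse of Ref. [6] takes 191 ns and has a measured error of $5(3)\times10^{-3}$. Our bound applies within the clock subspace and omits the non-axial hyperfine terms reported in Ref. [6].

## VI. CONCLUSIONS AND OUTLOOK

Linearly polarized control on the lowest SnV line has an error floor that no laser power removes. A far red-detuned circular drive avoids this floor by using the spin-orbit coupling itself. Within the standard model it gives arbitrary gates above 99.99% fidelity, with no increase in strain, no loss of cyclicity and no multi-tesla field.

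These fidelities are predictions, and the measured records remain those cited in Sec. I. The most useful next measurement is the charge-conversion rate near 635 nm. Since Result 2 depends only on the gaps and on the matrix elements in Eq. (4), it can also be applied to other group-IV centers that meet its hypotheses.

---

# Supplemental information

## SI I. Electronic structure and parameters

Let $\tan\alpha=2c_g/\lambda_g$. At $B=0$ the lower ground doublet is

$$
\big(\cos\tfrac\alpha2|-\rangle-\sin\tfrac\alpha2|+\rangle\big)|{\uparrow}\rangle,\qquad
\big(\cos\tfrac\alpha2|+\rangle-\sin\tfrac\alpha2|-\rangle\big)|{\downarrow}\rangle .
$$

The upper ground branch lies $\sqrt{\lambda_g^2+4c_g^2}$ higher. The two orbital factors have overlap $-\sin\alpha$, so to first order in the field $\tan\chi=\sin\alpha\,B_\perp/B_z$. The lower excited doublet, $|-,\uparrow\rangle$ and $|+,\downarrow\rangle$, stays quantized along $z$. Decay conserves $\sigma_z$, which gives $\eta=\cot^2(\chi/2)$.

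The operator $D$ takes the ground $\uparrow$ state to the upper excited branch with amplitude $\cos\frac\alpha2$. It takes the ground $\downarrow$ state to the lower excited branch with amplitude $-\sin\frac\alpha2$. Hence

$$
m=\frac{\cos^2\frac\alpha2}{\Delta+\lambda_e}-\frac{\sin^2\frac\alpha2}{\Delta},\qquad
\frac m{\Delta_*}=\frac{\cos^2\frac\alpha2}{(\Delta+\lambda_e)^2}+\frac{\sin^2\frac\alpha2}{\Delta^2}.
$$

For the electron spin, $\sin^2\frac\alpha2=0.00575$, so $(1/m,\Delta_*)/2\pi=(15.20,14.76)$ THz. The Zeeman term admixes the upper ground branch with amplitude below $4\times10^{-3}$ and shifts the excited levels by a few GHz. It changes the two values by less than 0.3% and 0.8%, respectively. For the clock qubit, $\sin^2\frac\alpha2=0.1627$ gives $(23.7,8.71)$ THz. Table I rounds all four values in the unfavorable direction by more than these corrections.

In Ref. [2], a power $P$ gives a squared optical Rabi frequency $\Gamma^2P/2p_{\rm sat}$, with $p_{\rm sat}=4.6$ nW. Circular light has $|\boldsymbol\varepsilon\cdot\mathbf p|^2=2$, half the value for $z$ polarization, so we halve this calibration. The mean squared optical Rabi frequency in Eq. (3) is $2v^2$, which gives the estimate $P\approx8p_{\rm sat}v^2/\Gamma^2$.

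## SI II. Error floor for linear polarization

In a real orbital basis, the two states of each doublet have complex-conjugate orbital parts, and $\boldsymbol\varepsilon\cdot\mathbf p$ is real for linear polarization. Both spins therefore couple with the same modulus. After rephasing the excited states,

$$
H=\tfrac12\omega_qZP_g+\tfrac12\omega_e(Z\cos\chi+X\sin\chi)P_e
+\big[E(t)|e\rangle\langle g|+{\rm h.c.}\big]\otimes1 .
$$

Here $P_g$ and $P_e$ project on the two manifolds, and $E(t)$ includes any detuning.

**Spin flips require scattering.** Start in $|1\rangle$ and follow the unnormalized no-emission state, which evolves under $H-i\Gamma P_e/2$. The emission probability is $p=\Gamma\int\langle P_e\rangle dt$. The projector $\Pi=(1+Z)/2$ commutes with every term of $H$ except the one containing $X$, and $\|[X,\Pi]\|=1$. Therefore

$$
\frac{d\langle\Pi\rangle}{dt}=i\langle[H,\Pi]\rangle-\Gamma\langle P_e\Pi\rangle\le\tfrac12\omega_e\sin\chi\,\langle P_e\rangle .
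$$

With $\kappa=\omega_e\sin\chi/2\Gamma$, a flip without emission has probability at most $\kappa p$. A flip with emission has probability at most $p$. The same holds for the input $|2\rangle$. Averaged over both inputs, the flip probability $w$ obeys $w\le(1+\kappa)\bar p$.

**Scattering causes error.** The emission operators are proportional to $2$ for $z$ polarization and to $\sqrt2|\pm\rangle\langle\mp|$ for the circular polarizations. The first photon is thus circular with probability $\bar p/3$.

Each circular operator has rank one on the lower excited doublet. Every Kraus operator $K$ of such a history then has rank at most one, whatever happens afterwards, and so $|\operatorname{tr}V^\dagger K|^2\le\operatorname{tr}K^\dagger K$. These histories contribute at most half of their probability to the entanglement fidelity $\mathcal F_e=\sum|\operatorname{tr}V^\dagger K|^2/4$. Hence $1-\mathcal F_e\ge\bar p/6$.

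**Combining the two.** The number $w$ is the expectation value of a projector in the Choi state of the gate, and its ideal value is $1/2$. The trace distance to the ideal Choi state is at most $\sqrt{1-\mathcal F_e}$. It follows that

$$
\tfrac12-\sqrt{1-\mathcal F_e}\le w\le6(1+\kappa)(1-\mathcal F_e).
$$

The average fidelity is $(2\mathcal F_e+t)/3$, where $t\le1$ is the mean probability of ending in the qubit subspace [17]. Thus $1-\mathcal F_e\le3\epsilon/2$, which proves Eq. (2). ∎

## SI III. Reduction to the qubit with explicit remainders

We use the time-dependent wave-operator method [18], with the cutoff on harmonics that is standard in averaging theory. In this section $\Gamma=0$. The estimates use only $\|D\|\le1$, $\omega\le\omega_q$ and $\|H_q\|\le0.505\,\omega_q$. They therefore hold for every allowed $\xi$ and every amplitude up to $v$. Note that $a^2\le\mu\le1/200$.

### A. Construction

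We seek solutions of the form $\tilde\psi=(q,W_uq,W_eq)$, where

$$
i\dot q=(H_q+fD_q^\dagger W_e)q. \tag{S1}
$$

This ansatz solves the Schrödinger equation if $\mathcal L_jW_j=F_j$ for $j=u,e$, where

$$
\begin{gathered}
\mathcal L_jW=H_jW-WH_q-i\dot W,\\
F_e=-f\,(D_q+D_uW_u-W_eD_q^\dagger W_e),\qquad
F_u=-f\,(D_u^\dagger-W_uD_q^\dagger)W_e .
\end{gathered}
$$

Expand $W=\sum_kW^{(k)}e^{ik\omega t/2}$ and define $\|W\|_*=\sum_k2^{|k|}\|W^{(k)}\|$. This norm is submultiplicative, and $\|f\|_*\le2v$.

Keep only the harmonics $|k|\le k_0=\lfloor G/\omega_q\rfloor-2$. For these, $|k|\omega/2+\|H_q\|\le G/2$. A Neumann series then gives $\|\mathcal L_u^{-1}\|\le2/G$ and $\|\mathcal L_e^{-1}\|\le2/\Delta$.

Consider the pairs in which $W_e$ has only odd harmonics, $W_u$ has only even harmonics, $\|W_e\|_*\le5a$ and $\|W_u\|_*\le25\mu$. On this set,

$$
\|F_e\|_*\le2v(1+25\mu+25a^2)\le2.5\,v,\qquad
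\|F_u\|_*\le10av(1+25\mu)\le11.25\,av .
$$

Truncating $F_j$ and applying $\mathcal L_j^{-1}$ preserves the parities and gives norms of at most $5a$ and $22.5\mu$. This is a continuous map of a finite-dimensional compact convex set into itself, so Brouwer's theorem gives a fixed point.

At the fixed point $\mathcal L_jW_j=F_j-r_j$, where $r_j$ contains the discarded harmonics and $\|r_j(t)\|\le2^{-k_0-1}\|F_j\|_*$. Since $G/\omega_q\ge100$, we have $2^{-k_0}\le7\times10^{-28}\,\omega_q/G$. With $\Delta\le100G$, this gives

$$
\|r_e\|\le10^{-25}a\omega_q,\qquad \|r_u\|\le10^{-25}\mu\omega_q .
$$

### B. Pointwise estimates

The weighted bounds, the odd parity of $W_e$ and the inequality $|k|\le2^{|k|-1}$ give

$$
\|W_e\|\le2.5a,\qquad \|W_u\|\le25\mu,\qquad
\|\dot W_e\|\le1.25\,a\omega_q,\qquad \|\dot W_u\|\le6.25\,\mu\omega_q .
$$

Insert these into $W_j=H_j^{-1}(F_j-r_j+i\dot W_j+W_jH_q)$, first for $j=e$ and then for $j=u$:

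$$
\begin{aligned}
\|W_e\|&\le a\,(1+25\mu+6.25a^2+2.52\,\omega_q/\Delta)\le1.19\,a,\\
\|W_u\|&\le\mu\,[1.19(1+25\mu)+18.9\,\omega_q/G]\le1.6\,\mu .
\end{aligned}
$$

A second insertion gives

$$
\|W_e+fH_e^{-1}D_q\|\le\frac{1.6|f|(\mu+a^2)+1.9\,a\omega_q}{\Delta}\le a\delta . \tag{S2}
$$

Both $F_j$ vanish at the zeros of $f$. At those times,

$$
\|W_e\|+\|W_u\|\le1.9\,a\omega_q/\Delta+7.1\,\mu\omega_q/G\le0.95\,\ell . \tag{S3}
$$

### C. Comparison with the exact evolution

The vector $\tilde\psi$ solves the Schrödinger equation up to a defect of norm at most $r\|\tilde\psi\|$, with $r=10^{-26}\omega_q$. Let $\psi$ be the exact solution that starts from a unit vector $(q(0),0,0)$. The initial mismatch is bounded by the middle expression in Eq. (S3). By Duhamel's formula, the defect adds at most $(e^{rT}-1)(1+\ell)$, which the last term of $\ell$ covers. Hence

$$
\|\psi(t)-\tilde\psi(t)\|\le\ell,\qquad \|q(t)\|\le1+\ell,\qquad
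\|\psi(T)-(q(T),0,0)\|\le2\ell . \tag{S4}
$$

The qubit block of the exact burst propagator $U$ therefore has singular values of at least $\sqrt{1-4\ell^2}$. Let $V_1$ be the unitary factor in its polar decomposition. For every unit qubit state $\psi$,

$$
\|U\psi-V_1\psi\|\le\big(2-2\sqrt{1-4\ell^2}\big)^{1/2}\le2.01\,\ell . \tag{S5}
$$

## SI IV. Synthesis of an arbitrary gate

In this section $\xi=0$.

### A. Polar angle of one burst

Replace $W_e$ by $-fH_e^{-1}D_q$ in Eq. (S1). Up to a scalar, the generator becomes

$$
H_{\rm eff}=\tfrac12\omega_qZ-\tfrac12h(1-\cos\omega t)(Z\cos\chi+X\sin\chi).
$$

The time averages of $f^2$ and $|f|$ are $v^2/2$ and $2v/\pi$. By Eq. (S2), the omitted term therefore has a time-averaged norm of at most $\delta v^2/2\Delta$. A perturbation, Hermitian or not, moves the normalized Bloch vector at a speed of at most twice its norm. The resulting error in angle is at most $\delta v^2T/\Delta$.

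Now move to the frame that rotates about $Z$ by $\Phi=\omega t+x\sin\omega t$. This does not affect polar angles. The Hamiltonian becomes periodic and purely off-diagonal, with element $-\frac12h\sin\chi\,(1-\cos\omega t)e^{i\Phi}$. Its average follows from

$$
\frac1{2\pi}\int_0^{2\pi}(1-\cos s)\,e^{i(s+x\sin s)}ds=-J_1-\frac{J_0+J_2}{2}=-(1+x)\frac{J_1(x)}x .
$$

The averaged Hamiltonian is thus $\Omega X/2$, with $\Omega$ as in Eq. (5).

Over one period, the integrated norm of the Hamiltonian is $A=\pi h\sin\chi/\omega$. That of its average is $\bar A\le0.625A$, because $J_1(x)\le x/2$ and $x\le1/4$. The two propagators share their first Dyson term, so they differ by at most $(A^2+\bar A^2)/2\le0.696A^2$.

The hypothesis $\zeta\le\Omega/2$ implies $A\le0.45$. The Bloch-angle error per period is then at most $2\arcsin(0.696A^2)\le1.4A^2$. Over the burst it adds up to at most $2.2\,Th^2\sin^2\chi/\omega$.

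Finally, for $q(0)=|1\rangle$, Eqs. (S4) and (S5) place $V_1|1\rangle$ within $4.01\ell$ of $q(T)$. This is a Bloch angle below $9\ell$. The polar angle $\beta$ of $V_1$ therefore obeys

$$
\beta\ge(\Omega-\zeta)T-9\ell .
$$

### B. Exact calibration

Lower the amplitude from $v$ to zero at fixed $\omega$ and $T$. The qubit block stays invertible by SI III, so $\beta$ goes continuously to zero. Some amplitude therefore gives exactly $\beta=\theta/N$.

Up to a phase, $V_1=R_Z(\varphi)R_Y(\beta)R_Z(\varphi')$. Free precession for less than $2\pi/\omega_q$ produces any rotation $R_Z$. We choose the $N-1$ inner delays to cancel $\varphi+\varphi'$, so that the $Y$ rotations add up to $R_Y(\theta)$. The two outer delays supply the remaining Euler angles of $V$.

By Eq. (S5), the exact sequence then maps every unit qubit state $\psi$ to within $2.01N\ell\le b$ of $V\psi$.

## SI V. Gate fidelity

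### A. Effect of decay

Let $\phi(t)$ be the unitary evolution of an input $\psi$. Let $\phi'(t)$ be its no-jump evolution, with a decay operator $0\le R(t)\le\Gamma P_e$. Define

$$
p=\int\langle\phi|R|\phi\rangle dt,\qquad p'=\int\langle\phi'|R|\phi'\rangle dt,\qquad
y={\rm Re}\int\langle\phi|R|\phi'\rangle dt .
$$

At the final time, $\|\phi'\|^2=1-p'$ and ${\rm Re}\langle\phi|\phi'\rangle=1-y/2$. It follows that $\|\phi'-\phi\|^2=y-p'$. The Cauchy–Schwarz inequality gives $y^2\le pp'$. Hence $0\le y\le p$ and $\|\phi'-\phi\|^2\le y-y^2/p\le p-y$.

With $d=\|V\psi-\phi\|$ we obtain

$$
{\rm Re}\langle V\psi|\phi'\rangle\ge1-\frac y2-\frac{d^2}2-d\sqrt{p-y}.
$$

Histories with a jump contribute a nonnegative amount to the fidelity $\mathcal F$. Using $|z|^2\ge2\,{\rm Re}\,z-1$,

$$
1-\mathcal F\le y+d^2+2d\sqrt{p-y}\le p+2d^2 . \tag{S6}
$$

The argument does not depend on where the jumps lead, so it also covers charge conversion.

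### B. Scattering term

Fix $\xi$. The state that enters burst $j$ lies within $2.01(j-1)\ell$ of a unitary image of the input, and that image is uniformly distributed on the Bloch sphere. By Eqs. (4), (S2) and (S4), the root-mean-square excited amplitude over inputs is at most

$$
(1+\ell)\Big(|f|\sqrt{m/2\Delta_*}+a\delta\Big)+\ell+2.01(j-1)\ell\;\le\;|f|\sqrt{m/2\Delta_*}+b .
$$

The last step uses $|f|\sqrt{m/2\Delta_*}\le a<0.08$. During the delays the excited amplitude is at most $2.01N\ell\le b$. Since $\int f^2dt\le NTh/m$, Minkowski's inequality gives

$$
\langle p\rangle^{1/2}\le\sqrt{N\Gamma hT/2\Delta_*}+b\sqrt{\Gamma T_g}.
$$

### C. Dephasing term

The shift $\xi$ changes the unitary propagator by at most $|\xi|T_g/2$ in norm. Together with SI IV B, this gives $d\le|\xi|T_g/2+b$. Averaging over $\xi$ yields

$$
2\langle d^2\rangle\le\big(T_g/T_2^*+\sqrt2\,b\big)^2 .
$$

Inserting both terms into Eq. (S6) proves Eq. (7). ∎

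## SI VI. Phonon estimate

For a state with ground and excited components $\psi_g$ and $\psi_e$,

$$
2f\,{\rm Re}\langle\psi_e|D\psi_g\rangle\ge-(\Delta-G)\|\psi_e\|^2-\frac{v^2}{\Delta-G}\|\psi_g\|^2 .
$$

By the min–max principle, the third eigenvalue of $H(t)$ is at least $G-v^2/(\Delta-G)$, and the lowest two are at most $\omega_q/2$. For the electron-spin parameters the gap exceeds $2\pi\times846$ GHz.

Acoustic phonons act within each electronic manifold, so the rotating frame leaves their coupling unchanged. The beat frequency is 250 times smaller than the gap, and we apply the golden rule between dressed states, as in Ref. [14]. For a coupling operator of unit norm we assume a spontaneous rate $\gamma(\nu)=\gamma_0(\nu/G)^3$. We take the pessimistic value $\gamma_0=10^{12}\ {\rm s^{-1}}$. At 1.7 K the thermal frequency is 35.4 GHz, and there are three contributions.

1. **Leaving the doublet.** This requires absorption, at a rate of at most about $\gamma_0e^{-846/35.4}\approx43\ {\rm s^{-1}}$.
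2. **Light-induced processes within the doublet.** To leading order $W_u=f^2H_u^{-1}D_u^\dagger H_e^{-1}D_q$, whose norm is at most $\frac12\mu\sin\alpha$. Dressing therefore changes the phonon matrix elements by about $\mu\sin\alpha+2a^2=6\times10^{-4}$. These changes oscillate below $2\omega_q$, where the thermally enhanced $\gamma$ is below $8\times10^{6}\ {\rm s^{-1}}$. The resulting rate is about $3\ {\rm s^{-1}}$.
3. **Spin relaxation without light.** The measured $T_1=15$ ms [2] limits this rate to about $70\ {\rm s^{-1}}$.

Over 8.55 ns these rates give an error of about $10^{-6}$.
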